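\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\D}{\mathrm D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cube}{\mathcal C}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm d}

\title{A Berry--Esseen theorem for geodesically convex $M$-estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that convex $M$-estimators approach their Gaussian limit at the rate $n^{-1/2}$, uniformly over convex sets, in any fixed dimension and without smoothness of the cost function. The parameter may range over a Riemannian manifold, in which case the cost is geodesically convex. For a Lipschitz cost and i.i.d.\ data, it is enough that the risk have a Lipschitz, positive definite Hessian and that the score have a non-singular covariance. For unbounded scores we need a third moment and a weighted curvature bound, which cannot be dropped. The rate is optimal, whereas linearizing the estimator leaves an error of order $n^{-1/4}$ in this generality.
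\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Many statistical procedures estimate the minimizer $x^*$ of a risk $x\mapsto\E[\phi(Z,x)]$ by a minimizer $\hat x_n$ of the average $n^{-1}\sum_i\phi(Z_i,x)$. The cost $\phi$ is often convex in $x$ but not smooth, as in quantile regression, support vector machines or geometric medians. Haberman \cite{haberman} and Niemiro \cite{niemiro} showed that convexity makes smoothness of the cost unnecessary: asymptotic normality follows from a second moment of the subgradients and a non-degenerate Hessian of the \emph{risk} at $x^*$. Brunel \cite{brunel} carried this principle over to Riemannian manifolds. His key observation is that a geodesically convex Lipschitz function, read in the exponential chart, becomes convex once a quadratic term is added to it.

These limit theorems do not say how accurate the Gaussian approximation is. The benchmark is the multivariate Berry--Esseen theorem: for a sample mean with three moments, the error is $O(n^{-1/2})$, uniformly over convex sets \cite{sazonov,br}. In this work, we ask whether convexity can replace smoothness at this level of precision as well.

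The rate $n^{-1/2}$ has been established in three kinds of situations. The first is that of smooth costs, starting with Pfanzagl \cite{pfanzagl}; see also Paulauskas \cite{paulauskas}, who assumes a form of stochastic differentiability, and Shao and Zhang \cite{shaozhang}. The second is that of a real parameter, treated under weak conditions by Bentkus, Bloznelis and G\"otze \cite{bbg}. There, convexity reduces the event $\{\hat x_n\le x\}$ to the sign of a sum of independent variables, a device that is specific to dimension one. The third is linear quantile regression, where the piecewise linear cost gives an explicit finite sample density \cite{kb}. Under conditions on the design, De Angelis, Hall and Young \cite{dhy} obtained Edgeworth expansions for $L^1$ regression, and Portnoy \cite{portnoy} obtained the rate $n^{-1/2}$ up to logarithmic factors for the regression quantile process.

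For a general convex cost, the available method is to compare $\sqrt n(\hat x_n-x^*)$ with a normalized sum, that is, to use a Bahadur representation \cite{bahadur,niemiro}. The remainder is of exact order $n^{-1/4}$ already for the sample median \cite{kiefer}, so bounding it cannot give a better rate. To our knowledge, it has remained open whether the rate $n^{-1/2}$ holds for non-smooth convex costs in dimension two or more, even up to logarithms and even in Euclidean space.

\subsection{Contributions}

We answer this question positively, with no logarithmic loss (Theorem~\ref{thm:BE}). The result holds on Riemannian manifolds, allows independent data with different distributions, and involves no Cram\'er-type condition. It contains the Berry--Esseen theorem for i.i.d.\ sample means, under the same third moment assumption. We also couple the normalized estimator with a Gaussian vector within $O_P(n^{-1/2})$ (Theorem~\ref{thm:coupling}). Section~\ref{sec:opt} shows that these rates are optimal and that our one non-standard assumption cannot be removed. The dimension is fixed, and we do not track the dependence of the constants on it.

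The starting point is the convexification lemma of \cite{brunel}. We sharpen it by showing that a \emph{cubic} term is enough, which perturbs the normalized problem by exactly the admissible amount $n^{-1/2}$. We then use convexity of the individual costs to compute the law of the estimator without linearizing it. Several ingredients are borrowed. Obtaining the density of an estimator from a change of variables in its estimating equation is classical \cite{kb,skovgaard}, and doing so after a random linear perturbation of the objective is familiar from differential privacy \cite{cms}. The smoothing kernel and the Fourier estimates are those used for sums \cite{br}. We also use Minty's parametrization of monotone graphs \cite{minty} and a real analog of the Chern--Levine--Nirenberg inequality \cite{cln}.

\section{Background and notation}

\subsection{Riemannian manifolds}\label{sec:riem}

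Throughout, $M$ is a smooth Riemannian manifold of dimension $d\ge1$, without boundary, in which any two points are joined by a minimizing geodesic. This includes $\R^d$, complete connected manifolds and open hemispheres. A function on $M$ is called convex if it is convex along every minimizing geodesic, parametrized at constant speed. Local minimizers of such a function are global, and a minimizing geodesic between two minimizers consists of minimizers.

We fix $x^*\in M$, identify $T_{x^*}M$ with $\R^d$ through an orthonormal basis, and write $\Exp$ for the exponential map at $x^*$. The Christoffel symbols of normal coordinates vanish at the origin. Hence there are $r_0>0$ and $\alpha\ge0$ such that $\Exp$ is a $2$-Lipschitz diffeomorphism from $\{|\theta|<r_0\}$ onto the ball $B(x^*,r_0)$, and every geodesic $c$ in that ball, read in these coordinates, satisfies
\begin{equation}\label{eq:geod}
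|c''|\le\alpha\,|c|\,|c'|^2 .
\end{equation}
In Euclidean space, $\alpha=0$. We denote by $\Log$ the inverse of $\Exp$ on $B(x^*,r_0)$, extended to $M$ in any measurable way.

For $u\in\R^d$, we set $\jp u=1+|u|$. The closed $\rho$-neighborhood of a set $\Gamma\subseteq\R^d$ is denoted by $\Gamma^\rho$. A \emph{lattice cube} is a translate of $[0,1]^d$ by an integer vector.

\subsection{Mixed discriminants}

The mixed discriminant is the symmetric multilinear form $\D$ on $d$-tuples of symmetric $d\times d$ matrices such that $\D(A,\ldots,A)=\det A$. Thus,
\begin{equation}\label{eq:expand}
\det\Big(\sum_{i=1}^nA_i\Big)=\sum_{i_1,\ldots,i_d=1}^n\D(A_{i_1},\ldots,A_{i_d}).
\end{equation}
Since $\D(v_1v_1^\top,\ldots,v_dv_d^\top)=\det(v_1,\ldots,v_d)^2/d!$, multilinearity shows that $\D$ is non-negative on positive semi-definite matrices. It also shows that $\E[\D(A_1,\ldots,A_d)]=\D(\E A_1,\ldots,\E A_d)$ for independent integrable random matrices.

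\subsection{$M$-estimation}

Let $Z_1,\ldots,Z_n$ be independent random variables in a measurable space $\mathcal Z$. Let $\phi:\mathcal Z\times M\to\R$ be measurable in its first argument and convex in its second. Set $\hat\Phi_n(x)=n^{-1}\sum_i\phi(Z_i,x)$, and let $\hat x_n$ be any random point that minimizes $\hat\Phi_n$ whenever a minimizer exists. In normal coordinates, the costs and the risk are
$$f_i(\theta)=\phi(Z_i,\Exp\,\theta)-\phi(Z_i,x^*),\qquad \Phi(\theta)=\frac1n\sum_{i=1}^n\E[f_i(\theta)].$$
We assume that the following holds for some $r\in(0,r_0]$, some $L\ge1$ and some measurable $G:\mathcal Z\to[1,\infty)$, where $G_i=G(Z_i)$.
\begin{enumerate}[({A}1)]
\item Each $\phi(z,\cdot)$ is $G(z)$-Lipschitz on $B(x^*,r)$, and $\E[G_i^3]\le L$ for all $i$.
\item $\Phi$ is $C^2$ on $\{|\theta|<r\}$ and $\nabla\Phi(0)=0$. The matrix $H=\nabla^2\Phi(0)$ satisfies $L^{-1}I\preceq H\preceq LI$, and $\|\nabla^2\Phi(\theta)-H\|\le L|\theta|$.
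\item The scores $g_i=\nabla f_i(0)$ satisfy $\Sigma:=n^{-1}\sum_i\Cov(g_i)\succeq L^{-1}I$.
\item For all $i$, the function $\theta\mapsto\E[G_if_i(\theta)]-\frac L2|\theta|^2$ is concave on $\{|\theta|<r\}$.
\end{enumerate}
The scores exist almost surely, as we check after Lemma~\ref{lem:cubic}. Assumption (A4) says that the Hessian of the risk stays bounded when each observation is weighted by its Lipschitz constant. Here are some examples.
\begin{enumerate}[(i)]
\item \emph{Lipschitz costs.} If the data are i.i.d.\ and $G$ is constant, then (A4) follows from (A2) after enlarging $L$. It then suffices that the risk be $C^3$ near its minimizer $x^*$, with $H$ and $\Sigma$ non-singular. This is the setting of geometric medians, of Huber's location estimator, and of the hinge loss with bounded features.
\item \emph{Quantile regression.} Let $M=\R^d$, $Z_i=(W_i,Y_i)$ and $\phi((w,y),x)=(y-w\cdot x)(q-\one_{y<w\cdot x})$, with $q\in(0,1)$ and $G=1+|w|$. Suppose that the conditional densities $p_i(\cdot|w)$ of $Y_i$ given $W_i=w$ are uniformly bounded and uniformly Lipschitz. The Hessian of $\E[f_i]$ is $\E[p_i(W_i\cdot(x^*+\theta)|W_i)W_iW_i^\top]$. Hence, if $x^*$ minimizes the risk, all the assumptions follow from a bound on $\max_i\E|W_i|^3$ and lower bounds on $H$ and $\Sigma$. The design may be deterministic or discrete, and the linear model may be misspecified.
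\item \emph{Sample means.} If $M=\R^d$, $\phi(z,x)=|x-z|^2/2$ and the data are i.i.d., the assumptions hold as soon as $Z_1$ has three moments and a non-singular covariance.
\end{enumerate}

\section{Rate of normal approximation}

\subsection{Main results}

From now on, $V=H^{-1}\Sigma H^{-1}$, and $C$ denotes a constant that depends only on $d$, $\alpha$, $r$ and $L$. It may change from line to line.

\begin{theorem}\label{thm:BE}
Under (A1)--(A4), for every convex Borel set $A\subseteq T_{x^*}M$,
$$\Big|\Prob\big(\sqrt n\,\Log(\hat x_n)\in A\big)-\mathcal N(0,V)(A)\Big|\le\frac C{\sqrt n}.$$
\end{theorem}

\begin{theorem}\label{thm:coupling}
Under (A1)--(A4), on a possibly enlarged probability space, there is a vector $N\sim\mathcal N(0,V)$ such that, for all $t>0$,
$$\Prob\Big(\big|\sqrt n\,\Log(\hat x_n)-N\big|>\frac t{\sqrt n}\Big)\le C\Big(\frac1t+\frac1{\sqrt n}\Big).$$
\end{theorem}

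Neither result asks for the minimizer to be unique. Theorem~\ref{thm:coupling} shows that the estimator is much closer to a Gaussian vector than it is, in general, to its own linearization.

The idea of the proof is as follows. After convexification, we tilt the objective by a small random linear function. The tilted minimizer has a density, which involves the determinant of the empirical Hessian. That Hessian may be far from $H$, but its determinant expands as in \eqref{eq:expand} into non-negative terms. The terms with $d$ distinct indices factorize, and they already add up to the Gaussian density, up to $O(n^{-1/2})$. As the total mass is one, this gives a bound in total variation. It then remains to show that removing the tilt rarely moves the minimizer across the boundary of $A$.

\subsection{Reduction to a tilted convex problem}

The first lemma refines \cite[Lemma 5]{brunel}, where the added term is quadratic.

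\begin{lemma}\label{lem:cubic}
Let $f:M\to\R$ be convex, and $\ell$-Lipschitz on $B(x^*,r)$. Then $f\circ\Exp+\alpha\ell|\cdot|^3$ is convex on $\{|\theta|<r\}$.
\end{lemma}

Hence the functions
$$h_i(\theta)=f_i(\theta)+\alpha G_i|\theta|^3$$
are convex and $CG_i$-Lipschitz on $\{|\theta|<r\}$. For each basis vector $e_k$, the sum of directional derivatives $h_i'(0;e_k)+h_i'(0;-e_k)$ is non-negative. By dominated convergence and (A2), its expectations add up to zero over $i$, so it vanishes almost surely. A convex function with partial derivatives at a point is differentiable there. Thus $g_i=\nabla f_i(0)=\nabla h_i(0)$ exists almost surely.

Set $\delta=n^{-1/2}$, $R=\lceil\log n\rceil$, $\Cube=[-R,R]^d$ and $\Cube^+=[-R-3,R+3]^d$. Both theorems are trivial for bounded $n$. We therefore assume that $n$ exceeds a large constant, so that $\delta\jp u^2$ is as small as needed on $\Cube^+$. Define
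$$\psi_i(u)=\one_{G_i\le\sqrt n}\;h_i(\delta u),\qquad\Psi=\sum_{i=1}^n\psi_i .$$
These functions are convex on $\{|u|<r/\delta\}$, which contains $\Cube^+$ with a large margin.

Let $\xi$ be independent of the data, with an even Schwartz density whose Fourier transform is supported in the unit ball. For instance, take the normalized square of the Fourier transform of a real, even, smooth function supported in $\{|t|\le1/2\}$. The tilt is
$$\eta=K\delta\xi,$$
where the constant $K$ is fixed in Appendix~\ref{app:llt}. Let $U$ be the minimizer of $\Psi(u)-\eta\cdot u$ over $\Cube$. It is almost surely unique. Indeed, the minimizers form the subdifferential at $\eta$ of the finite convex function $y\mapsto\max_{u\in\Cube}(y\cdot u-\Psi(u))$, which is differentiable almost everywhere.

\begin{lemma}\label{lem:TV}
For every Borel set $E\subseteq\R^d$, $\;|\Prob(U\in E)-\mathcal N(0,V)(E)|\le C\delta$.
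\end{lemma}

The next lemma bounds the probability that $\Psi$ is almost stationary somewhere on a thin set. Here and below, constants may also depend on the exponent $m$.

\begin{lemma}\label{lem:thin}
Let $m\ge0$, let $Q\subseteq\Cube$ be a lattice cube with center $c_Q$, and let $\Gamma\subseteq Q$ be closed. For all $\rho\in[\delta,1]$,
$$\Prob\big(\exists u\in\Gamma,\ \exists y\in\partial\Psi(u):\ |y|\le\rho\big)\le C\big(\vol(\Gamma^{2\rho})+\delta\big)\jp{c_Q}^{-m}.$$
\end{lemma}

It lets us remove the tilt and the cubic term at once.

\begin{lemma}\label{lem:compare}
Let $\kappa\ge1$ and let $\Gamma\subseteq\R^d$ be a closed set such that $\vol((\Gamma\cap Q)^\rho)\le\kappa\rho$ for all lattice cubes $Q$ and all $\rho\in(0,2]$. With probability at least $1-C\kappa\delta$, the points $\sqrt n\,\Log(\hat x_n)$ and $U$ belong to the same connected component of $\R^d\setminus\Gamma$.
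\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Take $\Gamma=\partial A$. For a lattice cube $Q$, the set $\Gamma\cap Q$ lies in the boundary of the compact convex set $A_Q=\bar A\cap Q$. The $\rho$-neighborhood of this boundary has volume at most $C\rho$ for $\rho\le2$. For the part outside $A_Q$, this follows from Steiner's formula and the monotonicity of intrinsic volumes \cite{schneider}. For the part inside, it follows from the coarea formula, since inner parallel bodies are convex subsets of $Q$ and so have surface area at most $2d$. Thus Lemma~\ref{lem:compare} applies with $\kappa=C$. Each component of $\R^d\setminus\partial A$ is contained in $A$ or in its complement. Hence the events $\{\sqrt n\,\Log(\hat x_n)\in A\}$ and $\{U\in A\}$ differ by a set of probability at most $C\delta$, and Lemma~\ref{lem:TV} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
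By Lemma~\ref{lem:TV}, a maximal coupling gives $N\sim\mathcal N(0,V)$ with $\Prob(N\ne U)\le C\delta$. Let $a=\min(1,t\delta/\sqrt d)$, and let $\Gamma$ be the set of points having a coordinate in $a\mathbb Z$. Lemma~\ref{lem:compare} applies with $\kappa=C/a$, and the components of $\R^d\setminus\Gamma$ have diameter $a\sqrt d\le t\delta$. Therefore, $|\sqrt n\,\Log(\hat x_n)-U|\le t\delta$ outside an event of probability $C\delta/a\le C(1/t+\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We proceed in three steps.

\medskip\noindent\textbf{Step 1: The good event.}
Let $\bar G=n^{-1}\sum_iG_i$. By (A1), Markov's and Chebyshev's inequalities and Lemma~\ref{lem:TV}, the following holds with probability at least $1-C\delta$:
\begin{equation}\label{eq:good}
\max_iG_i\le\sqrt n,\qquad\bar G\le L+1,\qquad|\eta|\le1/2,\qquad U\in(-R+1,R-1)^d.
\end{equation}
On this event,
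\begin{equation}\label{eq:split}
n\big(\hat\Phi_n(\Exp(\delta u))-\hat\Phi_n(x^*)\big)=\Psi(u)-\beta(u),\qquad\text{where }\beta(u)=\alpha\bar G\delta|u|^3,
\end{equation}
and $|\nabla\beta|\le C_1\delta\jp{c_Q}^2$ on each lattice cube $Q$, for a constant $C_1\ge1$. For $Q\subseteq\Cube$, set
$$\Gamma_Q=(\Gamma\cap Q)\cup\partial Q,\qquad\rho_Q=|\eta|+C_1\delta\jp{c_Q}^2 .$$
If $|\eta|\le1/2$, then $\rho_Q\in[\delta,1]$ and $\vol(\Gamma_Q^{2\rho_Q})\le C\kappa\rho_Q$. Apply Lemma~\ref{lem:thin} conditionally on $\eta$, with $m=d+3$, and sum over $Q$. Since $\E[\rho_Q]\le C\delta\jp{c_Q}^2$, we find that with probability at least $1-C\kappa\delta$, \eqref{eq:good} holds and
\begin{equation}\label{eq:nocrit}
|y|>\rho_Q\quad\text{for all lattice cubes }Q\subseteq\Cube,\text{ all }u\in\Gamma_Q\text{ and all }y\in\partial\Psi(u).
\end{equation}
We work on this event, and let $Q$ be a lattice cube that contains $U$. It lies in the interior of $\Cube$.

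\medskip\noindent\textbf{Step 2: Minimizers of the tilted problems.}
Let $\mathcal W(y)$ be the set of minimizers of $\Psi(u)-y\cdot u$ over $\Cube$, and let $\mathcal W=\bigcup_{|y|\le\rho_Q}\mathcal W(y)$. The sets $\mathcal W(y)$ are non-empty and convex, and they have a closed graph, so $\mathcal W$ is compact. It is also connected. Indeed, if it is the disjoint union of two closed sets, then each $\mathcal W(y)$ lies in one of them. This splits the ball $\{|y|\le\rho_Q\}$ into two disjoint closed sets, one of which must be empty.

If $u\in\mathcal W(y)\cap Q$, then $u$ is interior to $\Cube$ and $y\in\partial\Psi(u)$. Hence $\mathcal W$ avoids $\Gamma_Q$, by \eqref{eq:nocrit}. Since $U\in\mathcal W\cap Q$, the set $\mathcal W$ lies in the interior of $Q$, and in the component of $\R^d\setminus\Gamma$ that contains $U$.

\medskip\noindent\textbf{Step 3: Minimizers of $\hat\Phi_n$.}
Let $u_0$ be any minimizer of $\Psi-\beta$ over $Q$, and let $y=\nabla\beta(u_0)$, so that $|y|\le\rho_Q$. As $\beta$ is convex,
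$$\Psi(u)-\Psi(u_0)\ge\beta(u)-\beta(u_0)\ge y\cdot(u-u_0)\qquad\text{for all }u\in Q.$$
Since $\mathcal W(y)$ is a non-empty subset of $Q$, it follows that $u_0\in\mathcal W(y)$. In particular, $u_0$ is interior to $Q$. By \eqref{eq:split}, $\Exp(\delta u_0)$ is a local, hence global, minimizer of $\hat\Phi_n$.

Thus $\hat\Phi_n$ has minimizers in $\Exp(\delta Q)$, and all of them belong to $\Exp(\delta\mathcal W)$. There is no minimizer outside $\Exp(\delta Q)$: a minimizing geodesic from $\Exp(\delta u_0)$ to such a point would consist of minimizers and would meet $\Exp(\delta\,\partial Q)$. Therefore, $\sqrt n\,\Log(\hat x_n)\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
The function $h=f\circ\Exp$ is $2\ell$-Lipschitz on $\{|\theta|<r\}$. Fix $\theta$ in this ball and $v\in\R^d$. Let $c$ be the geodesic, read in normal coordinates, with $c(0)=\theta$ and $c'(0)=v$. Short geodesics are minimizing, so $h(c(t))+h(c(-t))\ge2h(\theta)$ for small $t$. By \eqref{eq:geod}, $|c(\pm t)-(\theta\pm tv)|\le\frac12\alpha|\theta||v|^2t^2+O(|t|^3)$. Hence,
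$$\liminf_{t\to0}\frac{h(\theta+tv)+h(\theta-tv)-2h(\theta)}{t^2}\ge-2\alpha\ell|\theta||v|^2 .$$
The function $|\cdot|^3$ is $C^2$, with Hessian at least $3|\theta|I$. So, along every line, $h+\alpha\ell|\cdot|^3$ is continuous and has a non-negative lower symmetric second derivative at every point. Such a function is convex: after adding $\varepsilon t^2$, its difference with an affine function has no interior local maximum, so it lies below its chords, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Two changes of variables}

It remains to prove Lemmas~\ref{lem:TV} and~\ref{lem:thin}. For $\tau\in(0,1]$, let $\psi_i^\tau$ be the convolution of $\psi_i$ with a smooth, even probability density supported in $\{|v|\le\tau\}$. Set
$$\Psi^\tau=\sum_i\psi_i^\tau,\qquad X_i(u)=\nabla\psi_i^\tau(u),\qquad J_i(u)=\nabla^2\psi_i^\tau(u)\succeq0 .$$
As $\tau\to0$, $\Psi^\tau$ converges to $\Psi$ uniformly on $\Cube^+$. The constants in the next two lemmas do not depend on $\tau$. Their proofs are in Appendices~\ref{app:moments} and~\ref{app:llt}.

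\begin{lemma}\label{lem:moments}
For all $u\in\Cube^+$ and all $i$, the following holds, with $X_i=X_i(u)$ and $J_i=J_i(u)$.
\begin{enumerate}[(a)]
\item $|X_i|\le C$ and $\E|X_i|^k\le C\delta^k$ for $k=1,2,3$.
\item $\|\E J_i\|\le C\delta^2$ and $\|\E[|X_i|J_i]\|\le C\delta^3$.
\item $|\sum_i\E X_i-Hu|\le C\delta\jp u^2$, $\ \|\sum_i\Cov(X_i)-\Sigma\|\le C\delta\jp u$ and $\|\sum_i\E J_i-H\|\le C\delta\jp u$.
\item If $Q'\subseteq\Cube^+$ is a cube of side $5$, the diameter $\omega_i$ of $X_i(Q')$ satisfies $\omega_i\le C$, $\E[\omega_i]\le C\delta^2$ and $\E[\omega_i^2]\le C\delta^3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:llt}
Let $u\in\Cube^+$ and let $S\subseteq\{1,\ldots,n\}$ have at most $d$ elements. Set $T_S=\sum_{i\notin S}X_i(u)$. Let $p_S$ be the density of $T_S-\eta$, and $\gamma$ the density of $\mathcal N(0,\Sigma)$. For all $m,b\ge0$ and $|s|\le b$, with constants that may also depend on $b$:
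\begin{enumerate}[(a)]
\item $|p_S(0)-\gamma(Hu)|\le C\delta\jp u^{-m}$;
\item $p_S(s)+|\nabla p_S(s)|\le C\jp u^{-m}$;
\item $\Prob(|T_S+s|\le\rho)\le C\rho^d\jp u^{-m}$ for all $\rho\in[\delta,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:TV}]
Let $U^\tau$ be the almost surely unique minimizer of $\Psi^\tau(u)-\eta\cdot u$ over $\Cube$, and let $k_\eta$ be the density of $\eta$.

\medskip\noindent\textbf{Step 1: The density of $U^\tau$.}
An interior point $u$ of $\Cube$ minimizes $\Psi^\tau(v)-y\cdot v$ over $\Cube$ if and only if $\nabla\Psi^\tau(u)=y$. For almost every $y$, there is at most one such point. By the area formula \cite{eg}, for every Borel subset $E$ of the interior of $\Cube$,
$$\Prob(U^\tau\in E\,|\,Z_1,\ldots,Z_n)=\int_Ek_\eta(\nabla\Psi^\tau(u))\det\nabla^2\Psi^\tau(u)\diff u .$$
Hence, on the interior of $\Cube$, the law of $U^\tau$ has density
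$$\pi(u)=\E\Big[k_\eta\Big(\sum_iX_i\Big)\det\Big(\sum_iJ_i\Big)\Big].$$

\medskip\noindent\textbf{Step 2: A lower bound.}
Expand the determinant by \eqref{eq:expand}. All terms are non-negative, so we may keep only the tuples of distinct indices. We denote the sum over these tuples by $\sum'$, and write $S=\{i_1,\ldots,i_d\}$. Integrating out the observations with indices outside $S$ gives
$$\pi(u)\ge{\sum}'\,\E\Big[p_S\Big(-\sum_{i\in S}X_i\Big)\,\D(J_{i_1},\ldots,J_{i_d})\Big].$$
By Lemma~\ref{lem:moments}(a) and Lemma~\ref{lem:llt}(a,b),
$$p_S\Big(-\sum_{i\in S}X_i\Big)\ge\gamma(Hu)-C\jp u^{-m}\Big(\delta+\sum_{i\in S}|X_i|\Big).$$
By independence and Lemma~\ref{lem:moments}(b), $\E[\D(J_{i_1},\ldots,J_{i_d})]\le C\delta^{2d}$ and
$$\E\big[|X_{i_1}|\,\D(J_{i_1},\ldots,J_{i_d})\big]=\D\big(\E[|X_{i_1}|J_{i_1}],\E J_{i_2},\ldots,\E J_{i_d}\big)\le C\delta^{2d+1},$$
and similarly for the other indices in $S$. There are at most $n^d=\delta^{-2d}$ tuples, so
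$$\pi(u)\ge\gamma(Hu)\,{\sum}'\,\D(\E J_{i_1},\ldots,\E J_{i_d})-C\delta\jp u^{-m}.$$
At most $Cn^{d-1}$ tuples have a repeated index. By \eqref{eq:expand} and Lemma~\ref{lem:moments}(b,c), the last sum therefore equals $\det(\sum_i\E J_i)+O(\delta^2)=\det H+O(\delta\jp u)$. Taking $m=d+1$, we obtain
$$\pi(u)\ge\gamma(Hu)\det H-C\delta\jp u^{-d-1}.$$

\medskip\noindent\textbf{Step 3: Conclusion.}
The function $\gamma(Hu)\det H$ is the density of $\mathcal N(0,V)$, and this law gives mass at most $C\delta$ to the complement of $\Cube$. Hence $\Prob(U^\tau\in E)\ge\mathcal N(0,V)(E)-C\delta$ for all Borel sets $E$. As $\tau\to0$, $U^\tau\to U$ almost surely, because $\Psi^\tau\to\Psi$ uniformly and $U$ is unique. The inequality thus holds for $U$ and closed sets $E$, and then for all Borel sets by inner regularity. Applying it to the complement of $E$ gives the reverse inequality.
\end{proof}

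\begin{remark}
If $M=\R^d$, then, outside an event of probability $C\delta$, the point $x^*+\delta U$ is the unique minimizer of $\sum_i\phi(Z_i,x)-K\xi\cdot x$. So a perturbation of the size of a single observation makes the normalized estimator Gaussian up to $O(n^{-1/2})$ in total variation.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
The gradient of $\Psi$ may map a small ball to a set of zero volume. We add a quadratic term to $\Psi$ to rule this out.

\medskip\noindent\textbf{Step 1: An almost stationary point creates volume.}
Set
$$\mathcal I_\tau=\int_{\Gamma^{2\rho}}\one_{|\nabla\Psi^\tau(v)|\le3\rho}\,\det\big(I+\nabla^2\Psi^\tau(v)\big)\diff v .$$
Suppose that $u\in\Gamma$, $y\in\partial\Psi(u)$ and $|y|\le\rho$, and let $z=u+y$. Let $P_\tau(w)$ be the minimizer of $\Psi^\tau(v)+|v-w|^2/2$ over $v\in\Cube^+$. Both $P_\tau$ and $\mathrm{id}-P_\tau$ are $1$-Lipschitz \cite{minty,rock}. The point $u$ is the unique minimizer of $\Psi(v)+|v-z|^2/2$ over $\Cube^+$, so $|P_\tau(z)-u|\le\rho$ for all small $\tau$.

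For such $\tau$, let $|w-z|\le\rho$ and $v=P_\tau(w)$. Then $|v-u|\le2\rho$, so $v$ belongs to $\Gamma^{2\rho}$ and to the interior of $\Cube^+$. Consequently, $\nabla\Psi^\tau(v)=w-v$, and
$$|w-v|\le|z-P_\tau(z)|+\rho\le|y|+2\rho\le3\rho .$$
Thus the image of $\{v\in\Gamma^{2\rho}:|\nabla\Psi^\tau(v)|\le3\rho\}$ under $\mathrm{id}+\nabla\Psi^\tau$ contains the ball of radius $\rho$ around $z$. This gives $\mathcal I_\tau\ge\rho^d/C$ for all small $\tau$. By Fatou's lemma along a sequence $\tau\to0$, the event in the statement is contained in a measurable event of probability at most $C\rho^{-d}\sup_\tau\E[\mathcal I_\tau]$.

\medskip\noindent\textbf{Step 2: Decoupling the gradient from the Hessian.}
Let $\tilde J_i=J_i+I/n$, so that $I+\nabla^2\Psi^\tau=\sum_i\tilde J_i$, and expand the determinant by \eqref{eq:expand}. Each term is non-negative and involves a set $S$ of at most $d$ observations. Condition on these, and apply Lemma~\ref{lem:llt}(c) with $s=\sum_{i\in S}X_i(v)$. This yields
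$$\E[\mathcal I_\tau]\le C\rho^d\jp{c_Q}^{-m}\sum_{i_1,\ldots,i_d}\int_{\Gamma^{2\rho}}\E\big[\D(\tilde J_{i_1},\ldots,\tilde J_{i_d})\big]\diff v .$$
It remains to bound the sum by $C(\vol(\Gamma^{2\rho})+\delta)$.

\medskip\noindent\textbf{Step 3: Summing over tuples.}
For distinct indices, the integrand is at most $Cn^{-d}$, by independence and Lemma~\ref{lem:moments}(b). These tuples contribute at most $C\vol(\Gamma^{2\rho})$.

For the other tuples, enlarge the domain of integration to the cube $Q'$ of side $5$ centered at $c_Q$. The matrix $\tilde J_i$ is the Hessian of $\psi_i^\tau+|\cdot|^2/(2n)$. The gradient of this function maps $Q'$ to a set of diameter at most $\tilde\omega_i=\omega_i+5\sqrt d\,\delta^2$. By Lemma~\ref{lem:cln} in Appendix~\ref{app:convex},
$$\int_{Q'}\D(\tilde J_{i_1},\ldots,\tilde J_{i_d})\diff v\le C\,\tilde\omega_{i_1}\cdots\tilde\omega_{i_d}.$$
By Lemma~\ref{lem:moments}(d), $\E[\tilde\omega_i]\le C\delta^2$, and $\E[\tilde\omega_i^k]\le C\delta^3$ for $2\le k\le d$. If the tuple takes $\ell<d$ distinct values, one of them is repeated, so the product has expectation at most $C\delta^{2\ell+1}$. There are at most $Cn^\ell=C\delta^{-2\ell}$ such tuples. Summing over $\ell$, the tuples with a repeated index contribute at most $C\delta$.
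\end{proof}

\section{Optimality}\label{sec:opt}

The rates cannot be improved, as the mean of $n$ independent random signs already shows. For even $n$, it has an atom of mass at least $c/\sqrt n$ at the origin, which matches Theorem~\ref{thm:BE}. After normalization, it lives on a lattice of mesh $2/\sqrt n$. A standard Gaussian variable is at distance at least $c/\sqrt n$ from that lattice with probability at least $1/2$, which matches Theorem~\ref{thm:coupling}. The same example shows that Theorem~\ref{thm:BE} does not extend to all Borel sets.

We now show that no polynomial moment of $G$ can replace (A4).

\begin{proposition}
Let $k\ge3$ and $0<b<1/(k-1)$. There are a convex cost on $\R$ and i.i.d.\ data satisfying (A1)--(A3), with $x^*=0$, $V=1$ and $\E[G_1^k]<\infty$, such that, for some $c>0$ and all large $n$,
$$\big|\Prob(\sqrt n\,\hat x_n\le1)-\mathcal N(0,1)((-\infty,1])\big|\ge c\,n^{-(1-b)/2}.$$
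\end{proposition}

\begin{proof}
Let $Z=(\varepsilon,Y,B)$, where $Y$ is uniform on $(-1,1)$, $B$ given $Y$ is a Bernoulli variable with parameter $|Y|^b$, and $\varepsilon$ is an independent random sign. Set
$$\phi(Z,x)=\varepsilon x+2B|Y|^{-b}\big(\mathrm{sgn}(Y)x-|Y|\big)_+,\qquad G=1+2B|Y|^{-b}.$$
Then $\E[G^k]<\infty$, the risk equals $x^2/2$ on $[-1,1]$, and the score is $\varepsilon$. So (A1)--(A3) hold, with $H=\Sigma=1$. At a fixed $x\in(0,1)$, the derivative of the cost is almost surely $\varepsilon+2B|Y|^{-b}\one_{0<Y<x}$. It has mean $x$, a uniformly bounded third moment, and variance
$$\sigma^2(x)=1+\frac{2x^{1-b}}{1-b}-x^2 .$$
By Chebyshev's inequality, $\hat\Phi_n'(-1/2)<0<\hat\Phi_n'(1/2)$ with probability $1-O(1/n)$, and then a minimizer exists. In that case, by convexity, $\hat\Phi_n'(\delta)>0$ implies $\hat x_n\le\delta$, which in turn implies $\hat\Phi_n'(\delta)\ge0$. The Berry--Esseen theorem for sums gives
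$$\Prob(\sqrt n\,\hat x_n\le1)=\mathcal N(0,1)\big((-\infty,1/\sigma(\delta)]\big)+O(\delta).$$
The result follows, since $1-1/\sigma(\delta)\sim\delta^{1-b}/(1-b)$.
\end{proof}

\appendix

\section{On convex functions in Euclidean space}\label{app:convex}

The first lemma bounds the oscillation of subgradients by a quantity that is linear in the function, and therefore commutes with expectations. It plays the role that monotonicity of subgradients plays in \cite{niemiro,brunel}.

\begin{lemma}\label{lem:osc}
Let $\rho>0$ and $a=2\rho\sqrt d$. Let $h$ be convex on a neighborhood of the closed ball of radius $a$ around $\theta$, and set
$$\Delta=\sum_{k=1}^d\big(h(\theta+ae_k)+h(\theta-ae_k)-2h(\theta)\big).$$
Any two subgradients of $h$ at points within distance $\rho$ of $\theta$ differ by at most $2\Delta/\rho$.
\end{lemma}

\begin{proof}
Subtracting an affine function, we may assume that $h\ge0$ and $h(\theta)=0$. Then $h\le\Delta$ at the points $\theta\pm ae_k$, hence on their convex hull, which contains the ball of radius $2\rho$ around $\theta$. If $|v-\theta|\le\rho$ and $0\ne y\in\partial h(v)$, then $\rho|y|\le h(v+\rho y/|y|)-h(v)\le\Delta$.
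\end{proof}

\begin{lemma}\label{lem:cln}
Let $F_1,\ldots,F_d$ be smooth functions with positive definite Hessians on a cube $Q'$. Suppose that $\nabla F_j(Q')$ has diameter at most $w_j>0$ for each $j$. Then
$$\int_{Q'}\D(\nabla^2F_1,\ldots,\nabla^2F_d)\diff v\le(2d)^d\,w_1\cdots w_d .$$
\end{lemma}

\begin{proof}
Let $F=\sum_jF_j/w_j$. By \eqref{eq:expand} and non-negativity, the integrand is at most $w_1\cdots w_d\det\nabla^2F$. The map $\nabla F$ is injective on $Q'$, so $\int_{Q'}\det\nabla^2F=\vol(\nabla F(Q'))$. The set $\nabla F(Q')$ has diameter at most $d$, and hence volume at most $(2d)^d$.
\end{proof}

\section{On the moments of the rescaled costs}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We begin with two consequences of the assumptions. First, by (A1) and (A2), the function $\tilde\Phi=n^{-1}\sum_i\E[h_i]$ is $C^2$, with
\begin{equation}\label{eq:taylor}
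\|\nabla^2\tilde\Phi(\theta)-H\|\le C|\theta|,\qquad|\nabla\tilde\Phi(\theta)-H\theta|\le C|\theta|^2 .
\end{equation}
Second, by (A1) and (A4), $\E[G_ih_i]-C|\cdot|^2$ is concave. So the quantity $\Delta$ of Lemma~\ref{lem:osc}, computed for $h_i$, satisfies $\E[G_i\Delta]\le C\rho^2$. Therefore, if $|\theta|+2\rho\sqrt d<r$, any two subgradients of $h_i$ within distance $\rho$ of $\theta$ differ by at most a random variable $O_i(\theta,\rho)$ such that
\begin{equation}\label{eq:osc}
\E[G_i\,O_i(\theta,\rho)]\le C\rho .
\end{equation}

Let $X_i^0$ and $J_i^0$ be defined as $X_i$ and $J_i$, but without the factor $\one_{G_i\le\sqrt n}$. Then $X_i^0(u)/\delta$ is an average of subgradients of $h_i$ at points within distance $\delta$ of $\delta u$. In particular, $|X_i^0|\le C\delta G_i$.

\medskip\noindent\emph{(a)} This follows from $|X_i|\le C\delta G_i\one_{G_i\le\sqrt n}$ and (A1).

\medskip\noindent\emph{(b)} By Fubini's theorem, $\E[G_iJ_i^0]$ is the Hessian of the mollification of $u\mapsto\E[G_ih_i(\delta u)]$. Hence,
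\begin{equation}\label{eq:GJ}
0\preceq\E[G_iJ_i^0]\preceq C\delta^2I .
\end{equation}
Both bounds follow, since $0\preceq J_i\preceq J_i^0$, $G_i\ge1$ and $|X_i|\le C\delta G_i$.

\medskip\noindent\emph{(c)} The sums $\sum_i\E X_i^0$ and $\sum_i\E J_i^0$ are the gradient and the Hessian of the mollification of $u\mapsto n\tilde\Phi(\delta u)$. The mollifier is even, so by \eqref{eq:taylor} they are within $C\delta\jp u^2$ of $Hu$ and within $C\delta\jp u$ of $H$, respectively. Truncation changes each sum by at most $C\delta$, because
$$\E|X_i^0-X_i|\le C\delta\,\E[G_i\one_{G_i>\sqrt n}]\le C\delta^3,\qquad0\preceq\E[J_i^0-J_i]\preceq\delta\,\E[G_iJ_i^0]\preceq C\delta^3I .$$
For the covariances, note that $|X_i/\delta-g_i|\le O_i(0,\delta\jp u)+CG_i\one_{G_i>\sqrt n}$. By \eqref{eq:osc} and (A1), $\E[G_i|X_i/\delta-g_i|]\le C\delta\jp u$. Both $X_i/\delta$ and $g_i$ have norm at most $CG_i$, so their means, their second moments and therefore their covariances differ by at most $C\delta\jp u$. Averaging over $i$ gives the bound.

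\medskip\noindent\emph{(d)} Let $c'$ be the center of $Q'$. Then $\omega_i\le\delta\,O_i(\delta c',(3\sqrt d+1)\delta)$, so $\E[G_i\omega_i]\le C\delta^2$ by \eqref{eq:osc}. Moreover, $\omega_i\le C\delta G_i\one_{G_i\le\sqrt n}\le C$. Finally, $\E[\omega_i^2]\le C\delta\,\E[G_i\omega_i]\le C\delta^3$.
\end{proof}

\section{On smoothed sums of independent vectors}\label{app:llt}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
We use the Fourier method of \cite{br}. Below, $\partial^a$ is any partial derivative in $t$, possibly of order zero, and constants may depend on its order.

\medskip\noindent\textbf{Step 1: The characteristic function of $T_S$.}
Let $\chi_i$ be the characteristic function of $\bar X_i=X_i-\E X_i$. By Lemma~\ref{lem:moments}(a), $\E|\bar X_i|^2\le C\delta^2$, and each absolute moment of $\bar X_i$ of order at least $3$ is $O(\delta^3)$. By Taylor's formula, $\chi_i(t)=1-\frac12t^\top\Cov(X_i)t+\epsilon_i(t)$, where
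\begin{equation}\label{eq:eps}
|\epsilon_i(t)|\le C\delta^3|t|^3,\qquad|\partial^a\epsilon_i(t)|\le C\delta^3\jp t^3 .
\end{equation}
Now restrict to $|t|\le1/(K\delta)$, with $K\ge1$ large enough that $|\chi_i(t)-1|\le C\delta^2|t|^2\le1/2$. In this range, $|\partial^a(\chi_i-1)|\le C\delta^2\jp t^2\le C$. The function $(\log(1+w)-w)/w^2$ is analytic in the unit disk. Hence $\log\chi_i(t)+\frac12t^\top\Cov(X_i)t$ also satisfies the bounds \eqref{eq:eps}.

We sum over $i\notin S$ and use Lemma~\ref{lem:moments}(c). Removing $S$ changes the mean by $O(\delta)$ and the covariance by $O(\delta^2)$, and the error on the mean only affects the imaginary part of the sum. We obtain that, in this range, the characteristic function of $T_S-Hu$ equals $\exp(-\frac12t^\top\Sigma t+\epsilon(t))$, where
$$|\partial^a\epsilon(t)|\le C\delta\jp u^2\jp t^3,\qquad\mathrm{Re}\,\epsilon(t)\le C\delta\big(\jp u+|t|\big)|t|^2 .$$
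These constants do not depend on $K$. By (A3), we can now fix $K$ so that $\mathrm{Re}\,\epsilon(t)\le\frac14t^\top\Sigma t$ throughout the range, for all large $n$.

\medskip\noindent\textbf{Step 2: Fourier inversion.}
Let $\chi$ be the characteristic function of $\xi$. It is smooth, even and supported in the unit ball, and $|\partial^a(\chi(K\delta t)-1)|\le C\delta\jp t$ on $\R^d$. The characteristic functions of $T_S-\eta-Hu$ and of $\mathcal N(0,\Sigma)$ differ by
$$\Lambda(t)=e^{-t^\top\Sigma t/2}\Big(\chi(K\delta t)\big(e^{\epsilon(t)}-1\big)+\chi(K\delta t)-1\Big),$$
where the first term in the parentheses is zero for $|t|>1/(K\delta)$. We have $|e^\epsilon-1|\le|\epsilon|\max(1,e^{\mathrm{Re}\,\epsilon})$ and $\delta\jp u^2\le1$. Step~1 therefore gives, for all $t\in\R^d$,
$$|\partial^a\Lambda(t)|\le C\delta\jp u^2\jp t^{C}e^{-t^\top\Sigma t/4}.$$
By Fourier inversion and integration by parts, for all $m\ge0$ and all $s\in\R^d$,
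$$|p_S(s)-\gamma(s-Hu)|+|\nabla p_S(s)-\nabla\gamma(s-Hu)|\le C\delta\jp u^2\jp{s-Hu}^{-m-2}.$$
If $|s|\le b$, then $\jp{s-Hu}\ge\jp u/C$ by (A2). This proves (a) and (b).

\medskip\noindent\textbf{Step 3: Small balls.}
Choose a constant $C_2$ such that $\Prob(|\eta|\le C_2\delta)\ge1/2$. By independence and since $\rho\ge\delta$,
$$\Prob(|T_S+s|\le\rho)\le2\,\Prob\big(|T_S-\eta+s|\le(1+C_2)\rho\big).$$
Then (c) follows from (b), applied with $b+3(1+C_2)$ in place of $b$.
\end{proof}

\end{document}
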